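\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bflambda}{{\boldsymbol \lambda}}
\newcommand{\bfc}{{\boldsymbol c}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\Complex}{{\mathbb C}}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\der}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Rough Driving Functions and the\\ Dispersionless cmKP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The radial L\"owner equation with smooth driving functions is known to
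give solutions of the dcmKP and dispersionless Toda hierarchies. We
determine which growing slits give solutions when no smoothness is
assumed. A chain of $N$ disjoint slits is the initial value of an
admissible weak solution if and only if its driving functions and its
capacity are locally Lipschitz. The solution is then unique and is a
L\"owner reduction. Every driving function of bounded variation gives a
solution after a change of parameter, while the Schramm-L\"owner
evolution almost surely gives none.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Gibbons and Tsarev \cite{GT} found that reductions of the Benney
equations are governed by the chordal L\"owner equation. Takasaki and
Takebe \cite{TT} proved the radial counterpart. If $f(\bflambda,w)$
solves the radial L\"owner equations in $N$ variables and
$\bflambda(s,t)$ solves an associated system of hydrodynamic type, then
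$\calL=f(\bflambda(s,t),w)$ solves the dispersionless coupled modified
KP (dcmKP) hierarchy of Teo \cite{Teo}. Under genericity assumptions they
also treated a class of L\"owner-Kufarev equations. The purpose of this
article is to find the exact regularity at which the radial reduction
works.

The theorem of \cite{TT} has been extended to the dispersionless Toda
hierarchy, together with a converse, in \cite{TTZ,Zab} for one variable
and in \cite{CLR} for several variables. For other hierarchies see
\cite{TT2,ATZ}, and for non-diagonal reductions see \cite{ALPG}. The
solutions in this theory come from the hodograph method of Tsarev
\cite{Tsa}, in which the driving functions are differentiated. A
continuous driving function is allowed in \cite{TTZ}, but the conclusion
there presupposes a solution of the hydrodynamic system.

In geometry the driving functions are merely continuous. The exterior
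conformal map of a set which grows along $N$ slits satisfies the
L\"owner-Kufarev equation
\begin{equation}
    d_s f(s,w) = w\frac{\der f}{\der w}(s,w)
    \sum_{j=1}^N \frac{w+\kappa_j(s)}{w-\kappa_j(s)}\,d\mu_j(s),
\label{LK:f}
\end{equation}
where the $\kappa_j$ are continuous, $|\kappa_j|=1$, and the $\mu_j$ are
continuous and nondecreasing. For the Schramm-L\"owner evolution (SLE)
\cite{Sch}, $\arg\kappa$ is a Brownian motion. Whether dispersionless
systems have a stochastic version was asked at the end of \cite{TT}; see
also \cite{Zab}. We are thus led to a Cauchy problem: for which solutions
of \eqref{LK:f} does the hierarchy have a solution with
$\calL(s,0;w)=f(s,w)$?

We work with continuous weak solutions which satisfy the conservation
laws of the hierarchy up to and across the moving boundary. We call them
{\em admissible}. They are not assumed to be reductions. The answer is as
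follows.
\begin{itemize}
\item There is at most one admissible solution.
\item It exists if the $\kappa_j$ and $\mu_j$ are Lipschitz. The weights
 $d\mu_j/ds$ may be discontinuous and may vanish. No compatibility
 condition is imposed.
\item For $N$ disjoint slits this Lipschitz condition is also necessary.
\item For SLE with any positive parameter there is almost surely no
 admissible solution.
\end{itemize}
These results are local. Unlike \cite{TT}, we keep the reality and
positivity conditions of complex analysis, and we say nothing about
driving functions off the unit circle.

If $N=1$ and the form $\calL=f(\lambda(s,t),w)$ is imposed, the problem
reduces to continuous solutions of a scalar conservation law. These were
studied by Dafermos \cite{Daf} and by Korobkov and Panov \cite{KP}, who
determined the fluxes that admit nonconstant ones. Our argument has in
addition to exclude solutions of any other form and to control the
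interaction of several slits. We borrow two further ideas. The
transformation rule for capacity in \S\ref{sec:loewner} goes back to
\cite{LSW}; see \cite{BS} for several slits. The uniqueness proof adapts
the passage from Hele-Shaw flow to an obstacle problem \cite{EJ,HM}, with
the obstacle built from a given family of sets as in \cite{BR,RWN}.

Sections \ref{sec:loewner} and \ref{sec:dcmkp} set up the L\"owner
equation and the hierarchy without smoothness. The main theorem is proved
in \S\ref{sec:main} and illustrated in \S\ref{sec:example}. SLE is
treated in \S\ref{sec:sle}.

\section{Radial L\"owner equation}
\label{sec:loewner}

Here we embed a solution of \eqref{LK:f} in a solution of the L\"owner
equations in $N$ variables. For standard facts on conformal maps see
\cite{Pom}.

A {\em hull} is a compact connected set $K\subset\Complex$ with more than
one point and with connected complement. Let
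$g_K(z)=e^{-\phi(K)}z+O(1)$, $\phi(K)\in\Real$, be the conformal map of
$\Complex\setminus K$ onto $|w|>1$, and let $f_K$ be its inverse. We call
$\phi(K)$ the {\em capacity}. Put $G_K=\log|g_K|$ outside $K$ and $G_K=0$
on $K$. Then $K\subset K'$ if and only if $G_K\ge G_{K'}$. Continuity of
a family of hulls refers to locally uniform convergence of $f_K$. By the
kernel theorem, $G_K(z)$ is jointly continuous in $(K,z)$.

For $K\subset K'$ the Schwarz lemma and the Herglotz formula give
\begin{equation}
    T_{K,K'}(w):=g_K(f_{K'}(w))
    = w\exp\int_{|\eta|=1}\frac{w+\eta}{w-\eta}\,dm_{K,K'}(\eta).
\label{herglotz}
\end{equation}
The positive measure $m_{K,K'}$ has density
$(2\pi)^{-1}\log|T_{K,K'}|$ and mass $\phi(K')-\phi(K)$. The formula
continues $T_{K,K'}$ univalently to the complement of $\supp m_{K,K'}$.

A {\em chain} is a continuous increasing family of hulls $K_s$, with $s$
in an open interval, such that $f_{K_s}$ satisfies \eqref{LK:f} and
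$\kappa_1(s),\dots,\kappa_N(s)$ are distinct for each $s$.
(``Increasing'' is always meant in the weak sense.) For $g=g_{K_s}(z)$
the equation reads
\begin{equation}
    d_s\log g=\sum_{j=1}^N\frac{\kappa_j+g}{\kappa_j-g}\,d\mu_j,
    \qquad d_s\phi=\sum_{j=1}^N d\mu_j .
\label{LK:g}
\end{equation}
It is a {\em slit chain} if $K_s=K_*\cup\bigcup_j\gamma_j[0,l_j(s)]$,
where $K_*$ is a hull, the $\gamma_j$ are disjoint simple arcs meeting
$K_*$ only at $\gamma_j(0)$, $l_j(s)>0$, and $\kappa_j(s)$ is the image
of the tip $\gamma_j(l_j(s))$ under $g_{K_s}$. We write $D(\zeta,r)$ for
the disk with center $\zeta$ and radius $r$.

\begin{lemma}
\label{lem:small}
Let $0<\rho\le1/10$ and let $\zeta_1,\dots,\zeta_N$ be points of the unit
circle at mutual distances at least $5\rho$. There are $\delta_0,C>0$,
depending only on $\rho$, with the following property. Suppose that
$\delta\le\delta_0$, that $|\kappa_j(s)-\zeta_j|\le\delta$ on
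$[s_-,s_+]$, and that $\phi(K_+)-\phi(K_-)\le\delta^2$, where
$K_\pm=K_{s_\pm}$. Then, for any hulls
$K_-\subset K\subset K'\subset K_+$, both $\supp m_{K,K'}$ and
$g_K(K'\setminus K)$ lie in $\bigcup_jD(\zeta_j,C\delta)$.
\end{lemma}

\begin{proof}
The function $T_{K_s,K_+}(w)$ solves \eqref{LK:g} with the value $w$ at
$s_+$. If $w$ is at distance at least $C'\delta$ from all $\zeta_j$, with
$C'$ large, the logarithm of this solution changes by $O(\delta/C')$, so
it stays away from the $\kappa_j$. This flow is holomorphic in $w$ and
preserves the unit circle. Hence $m_{K_-,K_+}$ is supported within
distance $C'\delta$ of the $\zeta_j$.

Put $T_K:=T_{K,K_+}$. The Schwarz lemma gives $|T_K|\le|T_{K_-}|$ on
$|w|>1$, so $m_{K,K_+}\le m_{K_-,K_+}$. By \eqref{herglotz},
$T_K(w)=w(1+O(\delta))$ at distance at least $2C'\delta$ from the
$\zeta_j$. By Rouch\'e's theorem, for large $C$ every value outside the
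disks $D(\zeta_j,C\delta)$ is taken by $T_K$ at such a point. Now
$g_K(K_+\setminus K)$ consists of values omitted by $T_K$ on $|w|>1$,
which proves the second assertion. Moreover
$T_{K,K'}=T_K\circ T_{K'}^{-1}$ continues across the circle outside these
disks and has modulus one there, which proves the first.
\end{proof}

Fix $s_0$, put $\zeta_j=\kappa_j(s_0)$, and choose $\rho$ so that the
$\kappa_j(s)$ stay $5\rho$ apart near $s_0$. Let $J=[s_-,s_+]$ be an
interval around $s_0$, so short that the lemma applies with $\delta$ very
small compared with $\rho$. For each hull $K$ between $K_-$ and $K_+$ we
then have $T_K(w)=w(1+O(\delta^2))$ at distance at least $\rho/4$ from
the $\zeta_j$. Hence
\[
    \Gamma_j=f_{K_+}(\{|w-\zeta_j|=\rho,\ |w|>1\})
\]
is a crosscut of $\Complex\setminus K$. Let $U_j$ be the domain which it
cuts off from $\Complex\setminus K_-$, and call $A_j(K)=K\cap U_j$ the
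{\em $j$-th part} of $K$. By the lemma $K=K_-\cup\bigcup_jA_j(K)$. The
domain which $\Gamma_j$ cuts off from $\Complex\setminus K$ is
$U_j\setminus A_j(K)$.

Suppose $A_j(K)=A_j(\hat K)$. Then $h=g_K\circ f_{\hat K}$ is a conformal
map between the two images of $U_j\setminus A_j(K)$. Each is a Jordan
domain bounded by an image of $\Gamma_j$ and an arc of the unit circle.
By reflection $h$ is holomorphic on the closure of
$D_j:=D(\zeta_j,\rho/2)$, and
\begin{equation}
    h=T_K\circ T_{\hat K}^{-1}\quad\text{on }\der D_j .
\label{h:boundary}
\end{equation}
By the maximum principle, $h(w)=w+O(\delta^2)$ on $D_j$.

For $\bflambda\in J^N$ and $r\in J$ define
\begin{gather*}
    K(\bflambda)=K_-\cup\bigcup_jA_j(K_{\lambda_j}),\qquad
    K^j(r)=K_-\cup A_j(K_r),\\
    c_j(r)=\phi(K^j(r))-\phi(K_-).
\end{gather*}
These sets are hulls, because their complements in the sphere are glued
from simply connected domains along the crosscuts. Note that
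$K(s,\dots,s)=K_s$. Using the continuations just described, put
\begin{gather*}
    \xi_j(r)=(g_{K^j(r)}\circ f_{K_r})(\kappa_j(r)),\qquad
    h_j(\bflambda;\cdot)=g_{K(\bflambda)}\circ f_{K^j(\lambda_j)},\\
    \kappa_j(\bflambda)=h_j(\bflambda;\xi_j(\lambda_j)),\qquad
    p_j(\bflambda)=|h_j'(\bflambda;\xi_j(\lambda_j))|^2>0 .
\end{gather*}

\begin{proposition}
\label{prop:multi}
(i) The functions $c_j$, $\xi_j$, $\kappa_j$, $p_j$ are continuous. As
$\bflambda'\to\bflambda$, the increment of $g=g_{K(\bflambda)}(z)$
satisfies, uniformly for large $|z|$,
\begin{equation}
    \Delta\log g=\sum_{j=1}^N
    \Bigl(p_j\frac{\kappa_j+g}{\kappa_j-g}+o(1)\Bigr)
    \bigl(c_j(\lambda_j')-c_j(\lambda_j)\bigr).
\label{multi}
\end{equation}

(ii) If $\kappa_j(s)$ and $\phi(K_s)$ are Lipschitz, so are $c_j(r)$,
$\kappa_j(\bflambda)$ and $g_{K(\bflambda)}(z)$.

(iii) For a slit chain, every hull between $K_-$ and $K_+$ is one of the
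$K(\bflambda)$. These hulls are parametrized homeomorphically by
$\bfc=(c_1,\dots,c_N)$, the function $\xi_j$ is a continuous function of
$c_j$, and $\phi$, $g$ and $h_j$ are of class $C^1$ in $\bfc$.
\end{proposition}

\begin{proof}
Let $K\subset K'$ and $\hat K\subset\hat K'$ be two pairs, each differing
only in the $j$-th part, with $A_j(K)=A_j(\hat K)$ and
$A_j(K')=A_j(\hat K')$. Their measures are supported in
$D(\zeta_j,C\delta)$, since the maps \eqref{herglotz} continue across the
other disks. With $h=g_K\circ f_{\hat K}$ and
$\tilde h=g_{K'}\circ f_{\hat K'}$ we have
$T_{K,K'}\circ\tilde h=h\circ T_{\hat K,\hat K'}$. Comparing densities,
\begin{equation}
    m_{K,K'}=\tilde h_*\bigl(|\tilde h'|\cdot
    (R\circ T_{\hat K,\hat K'})\cdot m_{\hat K,\hat K'}\bigr),
    \qquad R(w)=\frac{\log|h(w)|}{\log|w|}.
\label{transfer}
\end{equation}
The function $R$ is smooth near $\zeta_j$, close to $1$, and equal to
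$|h'|$ on the circle.

It follows that, when $\lambda_j$ alone increases, the increment of
$\phi(K(\bflambda))$ is between one half and twice that of $c_j$. In
particular the increments of $c_j(s)$ are at most twice those of
$\phi(K_s)$. By \eqref{herglotz} and $T_K=T_{K,K'}\circ T_{K'}$, the map
$T_{K(\bflambda)}$ is a Lipschitz function of the numbers
$c_j(\lambda_j)$ at distance at least $\rho/4$ from the $\zeta_j$. By
\eqref{h:boundary} and the maximum principle, the maps $h$ have the same
Lipschitz dependence on both hulls. This proves (ii) and the continuity
statements.

Let $r<r'$ and apply Lemma~\ref{lem:small} on $[r,r']$. For the pair
$K_r\subset K_r\cup A_j(K_{r'})$, the two sets in that lemma shrink to
$\kappa_j(r)$, uniformly as $r'-r\to0$. The maps $h$ and $\tilde h$ carry
this to every pair $K(\bflambda)\subset K(\bflambda')$ in which only the
$j$-th variable changes, from $r$ to $r'$: the two sets shrink to
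$\kappa_j(\bflambda)$. For $K^j(r)\subset K^j(r')$ this point is
$\xi_j(r)$. Taking the last pair as $\hat K\subset\hat K'$ in
\eqref{transfer}, we find that $m_{K(\bflambda),K(\bflambda')}$ has mass
$(p_j+o(1))(c_j(r')-c_j(r))$. Now \eqref{herglotz} gives \eqref{multi}
for one variable, and we change the variables one at a time. The same
formula holds for $T_{K(\bflambda)}(w)$ in place of $g$, at distance at
least $\rho/4$ from the $\zeta_j$.

For a slit chain, $A_j(K_r)$ is a subarc of $\gamma_j$, and a connected
compact set between $K_-$ and $K_+$ can only add an initial piece of each
such subarc. The continuous function $c_j$ increases strictly along the
arc. So it determines the tip, and with it $\xi_j$, the image of the tip.
By \eqref{multi}, $\phi$, $g$ and $T_K$ have continuous partial
derivatives in $\bfc$. So has $h_j$, by \eqref{h:boundary} and the Cauchy
formula.
\end{proof}

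In the case (iii), formula \eqref{multi} is the L\"owner system of
\cite{TT} in the variables $c_j$, with $\der\phi/\der c_j=p_j$.

\section{dcmKP hierarchy}
\label{sec:dcmkp}

Fix any $M\ge1$. Let $K(s,t)$ be hulls depending on $s\in\Real$ and
$t\in\Complex^M$, and put $\calL=f_{K(s,t)}(w)=e^\phi w+u_0+O(w^{-1})$.
We consider the equations
\begin{equation}
    \frac{\der\calL}{\der t_n}=\{\calB_n(w),\calL\},\qquad
    \frac{\der\calL}{\der\bar t_n}=-\{\bar\calB_n(w^{-1}),\calL\},
    \qquad n=1,\dots,M.
\label{lax}
\end{equation}
Here $\{A,B\}=w(A_wB_s-A_sB_w)$,
$\calB_n=(\calL^n)_{>0}+\frac12(\calL^n)_0$, and the bar conjugates the
coefficients. The first half is the dcmKP hierarchy in the form of
\cite{TT}. The two halves together are the dispersionless Toda hierarchy
with its reality condition \cite{WZ,Zab}.

For $a\in\Complex^M$ let
$\der_\tau=\sum_n(a_n\der_{t_n}+\bar a_n\der_{\bar t_n})$ and
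\[
    B_a(w)=\sum_n\bigl(a_n\calB_n(w)-\bar a_n\bar\calB_n(w^{-1})\bigr),
    \qquad v_a(w)=wB_a'(w).
\]
On the unit circle $B_a$ is imaginary and $v_a$ is real. The definition
of $\calB_n$ gives
\begin{equation}
    B_a(g(z))=\sum_na_nz^n-q_a+O(z^{-1}),\qquad
    q_a=\Re\sum_na_n(\calL^n)_0 .
\label{B:exp}
\end{equation}
In terms of the inverse function $g$, equations \eqref{lax} become
\begin{equation}
    \der_\tau\log g(z)=\der_s\bigl[B_a(g(z))\bigr]
\label{cons:g}
\end{equation}
for all $a$. Put $H_a=\Re B_a(g(z))$ outside $K$ and $H_a=0$ on $K$. The
real part of \eqref{cons:g} is
\begin{equation}
    \der_\tau G=\der_sH_a .
\label{cons}
\end{equation}
It is equivalent to \eqref{cons:g} for large $|z|$, because the constant
terms at $z=\infty$ are real. These terms give $\der_\tau\phi=\der_sq_a$.

A {\em weak solution} is a continuous family $K(s,t)$ which satisfies
\eqref{cons} in the sense of distributions, for all $a$ and all large
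$|z|$. By continuity it is equivalent to require this on each plane
$\{(s,t_0+\tau a)\}$. We write $x=(s,\tau)$ for a point of such a plane.

Since we work locally, we fix an open disk $\mathcal D$ containing all
the hulls. As $\Re B_a$ vanishes on the unit circle, there is $C_0$ such
that
\begin{equation}
    |H_a|\le\tfrac12C_0\,G\quad\text{on }\mathcal D\text{ for }|a|=1 .
\label{crude}
\end{equation}
In particular $H_a$ is jointly continuous in $(K,z)$. If
$C_0|e_1|\le e_0$, then $e_0G+e_1H_a$ is nonnegative on $\mathcal D$,
zero on $K$ and harmonic off $K$. It is therefore subharmonic on
$\Complex$. A path in the $(s,\tau)$-plane is called {\em ascending} if
$C_0|d\tau|\le ds$ along it.

\begin{lemma}
\label{lem:cone}
Let $K(s,\tau)$ be a weak solution on an open convex part of a plane, and
let it increase with $s$. Let $e=(e_0,e_1)$ be such that
$H^e=e_0G+e_1H_a$, computed for $K(s,\tau)$, is nonnegative on
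$K(s',\tau)$ whenever $s'>s$. Then $K$ increases in the direction $e$. In
particular, for $|a|=1$ it increases along ascending paths.
\end{lemma}

\begin{proof}
Fix $z$. Equation \eqref{cons} holds on the open set
$\Omega_z=\{x\mid z\notin K(x)\}$. Indeed, for $x_0\in\Omega_z$ there is
a domain containing $z$ and $\infty$ which avoids $K(x)$ for all $x$ near
$x_0$. Tested against a function supported near $x_0$, the equation is an
identity between harmonic functions on this domain.

For $s'>s$ the difference $H^e(\cdot\,;s,\tau)-H^e(\cdot\,;s',\tau)$ is
bounded and harmonic outside $K(s',\tau)$ and nonnegative on it. Hence it
is nonnegative, and $\der_eG=\der_sH^e\le0$ on $\Omega_z$. Along a line
of direction $e$, the continuous function $G(z;\cdot)\ge0$ is thus
nonincreasing wherever it is positive. So it is nonincreasing on the
whole line.
\end{proof}

\begin{proposition}
\label{prop:adm}
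Let $K(s,t)$ be a weak solution near $(s_0,0)$ such that $K(s,0)$
increases with $s$. The following are equivalent.

(a) Near $(s_0,0)$, the hull $K(s,t)$ increases with $s$ for every $t$.

(b) Near $(s_0,0)$, equation \eqref{cons} holds for every
$z\in\Complex$.
\end{proposition}

\begin{proof}
Assume (a). By Lemma~\ref{lem:cone} the boundary of $\Omega_z$ is locally
a Lipschitz graph $s=\sigma(\tau)$. Equation \eqref{cons} holds to its
left, and $G=H_a=0$ on it and to its right. Cut off a test function in a
strip of width $\varepsilon$ along the graph. The error is bounded by a
constant times the supremum of $G+|H_a|$ over the strip, which tends to
zero. This proves (b).

Assume (b) and take the plane $t=\tau a$ with $|a|=1$. On a small triangle
\begin{equation}
    \tau\ge0,\qquad \sigma_-+C_0\tau\le s\le\sigma_+-C_0\tau
    \qquad(\sigma_-<s_0<\sigma_+)
\label{triangle}
\end{equation}
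define $S(z;x)$ by
\begin{equation}
    dS=G\,ds+H_a\,d\tau,\qquad S(z;\sigma_+,0)=0 .
\label{def:S}
\end{equation}
Every $x$ is joined to $(\sigma_+,0)$ by an ascending path, so $S\le0$ on
$\mathcal D$. Let $\omega$ and $\omega'$ be the Laplacians of $G$ and
$H_a$ in $z$. They are measures which depend weakly continuously on $x$.
They satisfy $\supp\omega=\der K(x)$, $|\omega'|\le C_0\omega$ and
$\der_\tau\omega=\der_s\omega'$. Put $P=-\int S\,d\omega\ge0$ and
$P'=-\int S\,d\omega'$. Then $|P'|\le C_0P$ and
\[
    \der_\tau P-\der_sP'=-\int H_a\,d\omega+\int G\,d\omega'=0,
\]
since $G$ and $H_a$ vanish on $K(x)$. Hence the integral of $P$ over the
section $\tau=\text{const}$ of the triangle is nonincreasing in $\tau$.
At $\tau=0$ it is zero, because $K(s,0)$ increases. Thus $P\equiv0$, that
is, $S(\cdot\,;x)=0$ on $\der K(x)$. By \eqref{crude}, $G(z;\cdot)$ then
vanishes along every ascending path from $x$ to $(\sigma_+,0)$, for each
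$z\in\der K(x)$. So every hull on such a path contains $K(x)$. Paths
which start in the $s$-direction give (a).
\end{proof}

A weak solution with these properties is called {\em admissible}.

\begin{rem}
Condition (b) holds automatically in the two classical situations. If
$\der K$ is a smooth curve which moves smoothly, then $G$ and $H_a$ are
locally Lipschitz and \eqref{cons} holds off a hypersurface, hence
everywhere. If each $K(s,t)$ consists of a fixed hull and initial arcs of
fixed disjoint slits, then \eqref{cons} holds off the slits by harmonic
continuation, and on them by continuity in $z$.
\end{rem}

\section{Cauchy problem for L\"owner-Kufarev data}
\label{sec:main}

We need two more tools. The first is the computation behind the theorem
of \cite{TT}, in a form which does not differentiate $\kappa$.

\begin{lemma}
\label{lem:speed}
If $|\kappa|=1$ and $g$ is varied by
$\delta\log g=(\kappa+g)/(\kappa-g)$, then
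$\delta[B_a(g)]=v_a(\kappa)\,\delta\log g$.
\end{lemma}

\begin{proof}
The difference of the two sides is the value at $w=g$ of
\[
    (\delta B_a)(w)+\bigl(v_a(w)-v_a(\kappa)\bigr)
    \frac{\kappa+w}{\kappa-w}.
\]
This Laurent polynomial is imaginary on the unit circle. By \eqref{B:exp}
it is finite and real at $\infty$. By reflection it is finite at $0$. So
it is a constant which is both real and imaginary.
\end{proof}

The second gives both uniqueness and the commutativity of the flows. Let
$t(\tau)$ be a polygonal path with $t(0)=0$ and $|t'(\tau)|=1$. A {\em
solution along the path} is a continuous family $K(s,\tau)$, increasing
in $s$, which is a weak solution with $a=t'(\tau)$ on each linear piece.

\begin{proposition}
\label{prop:unique}
Let $K$ and $\tilde K$ be solutions along paths $t$ and $\tilde t$ on the
triangle \eqref{triangle}, with $K(s,0)=\tilde K(s,0)$. If $x=(s,\tau)$
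and $\tilde x=(s,\tilde\tau)$ are interior points and
$t(\tau)=\tilde t(\tilde\tau)$, then $K(x)=\tilde K(\tilde x)$.
\end{proposition}

\begin{proof}
By the first part of the proof of Proposition~\ref{prop:adm}, we can
define $S$ and $\tilde S$ by \eqref{def:S}. Both are nonpositive on
$\mathcal D$. By Lemma~\ref{lem:cone}, $S(\cdot\,;x)=0$ on $K(x)$.

The function $V(z)=S(z;x)-S(z;\sigma_-,0)$ is the integral of
$G\,ds+H_a\,d\tau$ along an ascending path which ends at $x$. It is
therefore subharmonic, and harmonic outside $K(x)$. By \eqref{B:exp},
\[
    V(z)=(s-\sigma_-)\log|z|+\Re\sum_nt_n(\tau)z^n+O(1).
\]
The same holds for $\tilde V$. As the initial values agree,
$V-\tilde V=S(\cdot\,;x)-\tilde S(\cdot\,;\tilde x)$. This function is
bounded, superharmonic outside $K(x)$ and nonnegative on $K(x)$. Hence it
is nonnegative everywhere, and by symmetry it is zero. Differentiation in
$s$ shows that the two Green functions coincide.
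\end{proof}

We can now solve the Cauchy problem.

\begin{theorem}
\label{thm:main}
Let $K_s$ be a chain with driving functions $\kappa_1,\dots,\kappa_N$.
Consider admissible solutions of \eqref{lax} near $(s_0,0)$ with
$K(s,0)=K_s$.

(i) Any two of them coincide near $(s_0,0)$.

(ii) If $\kappa_1(s),\dots,\kappa_N(s)$ and $\phi(K_s)$ are Lipschitz
near $s_0$, such a solution exists for every $M$. Its hulls belong to the
$N$-parameter family $K(\bflambda)$. The function $\calL$ is Lipschitz in
$(s,t)$ for large $|w|$ and satisfies \eqref{lax} almost everywhere.

(iii) If $K_s$ is a slit chain and such a solution exists for $M=1$, then
$\kappa_1(s),\dots,\kappa_N(s)$ and $\phi(K_s)$ are Lipschitz near $s_0$.
\end{theorem}

Part (i) is Proposition~\ref{prop:unique} for straight paths. It holds
for any continuous increasing family of hulls.

\begin{proof}[Proof of (ii)]
Fix a polygonal path $t(\tau)$. Let $v_j(\bflambda,\tau)$ be
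$v_a(\kappa_j(\bflambda))$, computed for the hull $K(\bflambda)$ and for
$a=t'(\tau)$. Extend it to $\bflambda\in\Real^N$ by projection onto
$J^N$. By Proposition~\ref{prop:multi}(ii), it is bounded by $L$ and
$L$-Lipschitz in $\bflambda$ for the maximum norm, with $L$ independent
of the path. We solve
\begin{equation}
    \der_\tau\lambda_j=v_j(\bflambda,\tau)\,\der_s\lambda_j,\qquad
    \lambda_j(s,0)=s,
\label{diag}
\end{equation}
for $s\in\Real$ and $0\le\tau\le1/(8L)$ by the method of characteristics.

Consider continuous maps $\bflambda(s,\tau)$ whose components are
increasing and $2$-Lipschitz in $s$ and satisfy $|\lambda_j-s|\le L\tau$.
They form a complete space for the uniform distance. Given such a map,
solve
\[
    \der_\tau X_j=-v_j(\bflambda(X_j,\tau),\tau),\qquad X_j(r,0)=r,
\]
and let $\tilde\lambda_j(\cdot,\tau)$ be the inverse of $X_j(\cdot,\tau)$.
The vector field is $2L$-Lipschitz and $e^{2L\tau}<2$, so
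$\tilde\bflambda$ lies in the same space. By Gronwall's inequality the
map $\bflambda\mapsto\tilde\bflambda$ multiplies distances by at most
$1/2$. Its fixed point is Lipschitz in $(s,\tau)$, and each $\lambda_j$
is constant along the curves $X_j$.

Take a small triangle \eqref{triangle}, independent of the path, on which
$\bflambda\in J^N$. Put $K(s,\tau)=K(\bflambda(s,\tau))$. This family
increases with $s$. The Lipschitz functions $c_j=c_j(\lambda_j(s,\tau))$
are constant along the curves $X_j$, so $\der_\tau c_j=v_j\der_sc_j$
almost everywhere. By \eqref{multi} and Lemma~\ref{lem:speed},
\begin{equation}
    \der_\tau\log g-\der_s[B_a(g)]
    =\sum_{j=1}^Np_j\frac{\kappa_j+g}{\kappa_j-g}\,
    (\der_\tau c_j-v_j\der_sc_j),
\label{defect}
\end{equation}
which vanishes. Thus we have a solution along every short path.

Define $K(s,t)$ by the straight path from $0$ to $t$. By
Proposition~\ref{prop:unique}, $K(s,t_0+\tau a)$ is also given by the
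path $0\to t_0\to t_0+\tau a$. Hence on every plane $g_{K(s,t)}$ is
Lipschitz, with a uniform constant, and satisfies \eqref{cons:g}.
\end{proof}

\begin{proof}[Proof of (iii)]
We first show that the solution is a reduction. By Lemma~\ref{lem:cone}
we have $K_-\subset K(s,t)\subset K_+$ near $(s_0,0)$. By
Proposition~\ref{prop:multi}(iii), $K(s,t)$ is described by continuous
functions $c_j(s,t)$. On a plane $t=\tau a$, $|a|=1$, they increase along
ascending paths. Their first derivatives are therefore measures. The
chain rule holds for $C^1$ functions of $\bfc$, as one sees on lines in
two ascending directions. So \eqref{defect} is valid as an identity of
measures, with $v_j=v_a(\kappa_j)$, and its left hand side is zero. At
each point the $N$ functions $(\kappa_j+g)/(\kappa_j-g)$ of $z$ are
linearly independent. Taking densities with respect to a common measure,
we obtain
\begin{equation}
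    \der_\tau c_j=v_j\,\der_sc_j,\qquad v_j=2\Re(ae^\phi\kappa_j).
\label{diag:measure}
\end{equation}

Next we find the characteristics. On a small rectangle around $(s_0,0)$
let $\sigma_j(\alpha,\tau)=\sup\{s\mid c_j(s,\tau)\le\alpha\}$. This is
$C_0$-Lipschitz in $\tau$, and $c_j=\alpha$ on its graph inside the
rectangle. Write $c_j$, up to a constant, as the integral over $\alpha$
of the indicator function of $\{s>\sigma_j(\alpha,\tau)\}$. Then
\eqref{diag:measure} becomes
\[
    \iint\chi(\sigma_j,\tau)\,
    \bigl(\der_\tau\sigma_j+v_j(\sigma_j,\tau)\bigr)\,d\alpha\,d\tau=0
\]
for all continuous $\chi$ with compact support. Choosing
$\chi=\chi_1(s)\chi_2(\tau)\chi_3(c_j)$, we conclude that
\begin{equation}
    \der_\tau\sigma_j=-v_j(\sigma_j,\tau)
    \quad\text{for almost every }\alpha .
\label{char}
\end{equation}

The rest of the proof uses the fact that two characteristics of the same
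family cannot cross. Fix $i$ such that $c_i$ is not constant on $J$.
Write $\xi_i=\zeta_i\exp(\sqrt{-1}\,y(c_i))$ with $y$ continuous. Then
\[
    e^\phi\kappa_i=\Psi(\bfc,y(c_i)),\qquad
    \Psi(\bfc,y):=e^{\phi(\bfc)}
    h_i\bigl(\bfc;\zeta_i\exp(\sqrt{-1}\,y)\bigr),
\]
and $\Psi$ is of class $C^1$. We have $\der_{c_i}\log|\Psi|=p_i>0$,
$\der_y|\Psi|=0$ and $\der_y\Psi\ne0$. So $\der_{c_i}\Psi$ and
$\der_y\Psi$, evaluated at the point corresponding to $(s_0,0)$, are
linearly independent over $\Real$. For levels $\alpha<\beta$ put
\begin{align*}
    Z&=(\beta-\alpha)\,\der_{c_i}\Psi+(y(\beta)-y(\alpha))\,\der_y\Psi,\\
    E&=\beta-\alpha+|y(\beta)-y(\alpha)| .
\end{align*}
Choose a finite set $\mathcal A$ of unit complex numbers which meets
every arc of length $\pi/3$ and satisfies
$\Re(a(\zeta_i-\zeta_j))\ne0$ for $a\in\mathcal A$, $j\ne i$. There is
then $b>0$ with two properties. First, for each $\alpha<\beta$ some
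$a\in\mathcal A$ satisfies $2\Re(aZ)\ge bE$. Second, for each
$a\in\mathcal A$ and $j\ne i$, the ranges of $v_i$ and $v_j$ near
$(s_0,0)$ are at distance at least $b$.

Take the rectangle $|s-s_0|<3r_0$, $|\tau|<2\tau_0$, with
$2C_0\tau_0=r_0$. Let $s_1<s_2$ lie within $r_0$ of $s_0$, and let
$c_i(s_1,0)<\alpha<\beta<c_i(s_2,0)$ be levels for which \eqref{char}
holds for all $a\in\mathcal A$. Choose $a$ as in the first property. For
$0\le\tau\le\tau_0$ put
\[
    Y(\tau)=\sigma_i(\beta,\tau)-\sigma_i(\alpha,\tau)\ge0,
    \qquad Y^*=\max Y .
\]
Let $n_j(\tau)\ge0$ be the increment of $c_j(\cdot,\tau)$ between these
two curves. By \eqref{char} and the mean value theorem,
\[
    Y'=-2\Re(aZ)+o(1)E+O\Bigl(\sum_{j\ne i}n_j\Bigr),
\]
where $o(1)\to0$ as $r_0\to0$, uniformly in $\alpha$ and $\beta$.

The number $n_j(\tau)$ is the measure of the set of levels whose
$j$-characteristic lies between the two curves at time $\tau$. By the
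second property each such characteristic stays there for a time at most
$Y^*/b$. The oscillation of $c_j$ on the rectangle is $o(1)$, so
$\int_0^{\tau_0}n_j\,d\tau=o(1)Y^*$. We may therefore fix $r_0$ so that,
with $\varepsilon=\min(1/2,b/4)$,
\[
    Y(\tau)\le Y(0)-b\tau E+\varepsilon(\tau_0E+Y^*)
    \qquad(0\le\tau\le\tau_0).
\]
This gives first $Y^*\le2Y(0)+\tau_0E$, and then
$0\le Y(\tau_0)\le2Y(0)-b\tau_0E/2$. Since $Y(0)\le s_2-s_1$, we arrive at
\[
    E\le\frac{4}{b\tau_0}(s_2-s_1).
\]
Let $\alpha\to c_i(s_1,0)$ and $\beta\to c_i(s_2,0)$. It follows that
$c_i$ and $\xi_i$ are Lipschitz in $s$ near $s_0$ at $t=0$. This is
trivially true also when $c_i$ is constant. Since $\phi$ and $h_i$ are of
class $C^1$, the functions $\phi(K_s)$ and
$\kappa_i(s)=h_i(\bfc;\xi_i)$ are Lipschitz.
\end{proof}

\begin{corollary}
\label{cor:bv}
A slit chain can be continuously reparametrized so that an admissible
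solution exists near each of its points if and only if its driving
functions have locally bounded variation.
\end{corollary}

\begin{proof}
Variation does not depend on the parameter, so necessity follows from
(iii). For sufficiency take $s+\phi(K_s)+\sum_j\operatorname{Var}\kappa_j$
as the new parameter and apply (ii).
\end{proof}

\section{Examples}
\label{sec:example}

We take $N=1$ and drop the index. Put
$v^n(r)=\kappa(r)\calB_n'(\kappa(r))$, computed for $K_r$. Under the
hypothesis of Theorem~\ref{thm:main}(ii), the equation
\begin{equation}
    r=s+2\Re\sum_{n=1}^Mt_nv^n(r)
\label{hodograph}
\end{equation}
has, for $(s,t)$ near $(s_0,0)$, a unique Lipschitz solution $r(s,t)$
near $s_0$. It increases with $s$ and satisfies \eqref{diag}. So the
solution of the hierarchy is $K_{r(s,t)}$. Equation \eqref{hodograph} is
the real form of the hodograph relation of \cite{TT}.

Now let $K_\lambda$, $\lambda\ge0$, grow from the unit disk by the
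L\"owner equation with $\phi=\lambda$ and
$\kappa=e^{\sqrt{-1}\,\theta(\lambda)}$. Suppose that $\theta$ is right
continuous and of locally bounded variation. Put
$s=\lambda+\operatorname{Var}(\theta;[0,\lambda])$, and fill each jump by
letting $\theta$ run linearly while $\lambda$ stays constant. Then
$\lambda(s)$ and $\theta(s)$ are Lipschitz and \eqref{LK:g} holds with
$\mu=\lambda(s)$, so Theorem~\ref{thm:main}(ii) applies. In particular
every L\'evy process of bounded variation gives a random solution of the
hierarchy. Examples are compound Poisson processes and symmetric stable
processes of index less than one; see \cite{CR} for the hulls driven by
the latter.

On the other hand, a driving function with sufficiently small
H\"older-$1/2$ norm generates a slit, in both the radial and the chordal
case \cite{MR,Lind}. By concatenation, so does any function which is
H\"older continuous with exponent greater than $1/2$. A nowhere
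differentiable Weierstrass function of such an exponent thus generates a
slit. By Theorem~\ref{thm:main}(iii), no nonconstant continuous
parametrization of this slit is the initial value of an admissible
solution.

\section{Stochastic L\"owner equation}
\label{sec:sle}

Let $K_\lambda$ be as in \S\ref{sec:example} with $\theta=\sqrt k\,B$,
where $B$ is a standard Brownian motion. This is radial SLE$_k$. For
$k\le4$ it is a slit chain \cite{RS,Law}. For $k>4$ it is not, and a hull
between two members of the chain need not belong to the chain. The
obstruction nevertheless persists.

\begin{theorem}
\label{thm:sle}
Let $k>0$. Almost surely there is no nonconstant, increasing, absolutely
continuous function $\lambda(s)$ on an open interval $I$ for which
$K_{\lambda(s)}$ is the initial value of an admissible solution near
$I\times\{0\}$, even for $M=1$. For $k\le4$ one may replace ``absolutely
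continuous'' by ``continuous''.
\end{theorem}

The last sentence follows from Theorem~\ref{thm:main}(iii), because
Brownian motion has infinite variation on every interval. For general $k$
we pass to small scales at which SLE resembles a smooth slit with sharp
turns. Put
\[
    \theta_\delta(x)=
    \delta^{-1}\bigl(\theta(\lambda_0+\delta^2x)-\theta(\lambda_0)\bigr).
\]
Call $\lambda_0>0$ {\em typical} if for every integer $n\ge1$ there is a
sequence $\delta\to0$ along which
\begin{equation}
    |\theta_\delta(x)|\le2+|x|\ \text{ for all }x,\qquad
    \theta_\delta(x)\to\sin nx\ \text{ uniformly on }[-2,2].
\label{typical}
\end{equation}

\begin{lemma}
Almost surely, almost every $\lambda_0$ is typical.
\end{lemma}

\begin{proof}
Fix $\lambda_0$ and extend $\theta_1$ to a two-sided Brownian motion.
With positive probability it satisfies the bound in \eqref{typical} and
is within $1/m$ of $\sin nx$ on $[-2,2]$. Brownian scaling by the factor
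$2$ is ergodic. So almost surely, for all $n$ and $m$, this event occurs
for $\theta_\delta$ with infinitely many $\delta=2^{-l}$. Fubini's
theorem completes the proof.
\end{proof}

Suppose that an admissible solution exists. An absolutely continuous
function maps the set where it has no finite nonzero derivative to a null
set. So there is $s_0$ such that $0<\lambda'(s_0)<\infty$ and
$\lambda_0=\lambda(s_0)$ is typical. After a translation of $s$ and a
dilation of $(s,t)$ we have $s_0=0$ and $\lambda'(0)=1$. Put
$\theta_0=\theta(\lambda_0)$ and $\kappa_0=e^{\sqrt{-1}\,\theta_0}$, and
restrict to the plane $t_1=\tau a$ with $a=-\sqrt{-1}\,\bar\kappa_0$.
Then
\begin{equation}
    H_a=2e^\phi\sinh G\,\sin(\arg g-\theta_0),\qquad q_a=\Re(au_0).
\label{H:explicit}
\end{equation}
Fix $n$, and let $\delta$ run through the sequence in \eqref{typical}.

\begin{lemma}
\label{lem:diamond}
There is $\varepsilon>0$, independent of $n$, such that for small
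$\delta$ the following holds on the diamond
$|s|/\delta^2+|\tau|/(\varepsilon\delta)<1$. The hull $K(s,\tau)$ lies
between $K(-\delta^2,0)$ and $K(\delta^2,0)$, and it increases in the
directions $(\delta^2,\pm\varepsilon\delta)$.
\end{lemma}

\begin{proof}
Choose $l_*$ small, with $|\lambda(s)-\lambda_0|\le2|s|$ for
$|s|\le l_*$. Let $\delta^2\le l\le l_*$. For $|s|\le l$ we have
$|\theta-\theta_0|\le4l/\delta$ by \eqref{typical}, and the capacity
varies by at most $4l\le(4l/\delta)^2$. So for every hull between
$K(-l,0)$ and $K(l,0)$,
\begin{equation}
    |H_a|\le C_1(l/\delta)\,G\quad\text{on }K(l,0),
\label{refined}
\end{equation}
with $C_1$ independent of $n$, $l$ and $\delta$. This follows from
Lemma~\ref{lem:small} and \eqref{H:explicit} if $4l/\delta\le\delta_0$,
and from \eqref{crude} otherwise.

Put $\varepsilon=1/(2C_1)$ and let $\Diamond_l$ be the set
$|s|/l+|\tau|/(\varepsilon\delta)<1$. We claim that
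$K(-l,0)\subset K\subset K(l,0)$ on $\Diamond_l$ for all
$l=2^m\delta^2\le l_*$, $m\ge0$. For the largest such $l$ we have
$l/(\varepsilon\delta)\ge C_0$, and ascending paths prove the claim.
Suppose it holds for $2l$. By \eqref{refined} and Lemma~\ref{lem:cone},
$K$ increases on $\Diamond_{2l}$ in all directions $(e_0,e_1)$ with
$e_0\ge l|e_1|/(\varepsilon\delta)$. This gives the claim for $l$. The
last step, $l=\delta^2$, proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:flux}
Put $K_\pm=K(\pm\delta^2,0)$ and $Q(x)=\int_{-1}^x\sin nu\,du$. Uniformly
for hulls $K_-\subset K\subset K_+$,
\[
    \delta^{-3}\bigl(q_a(K)-q_a(K_-)\bigr)=2e^{\lambda_0}Q(x)+o(1),
    \qquad x=\delta^{-2}(\phi(K)-\lambda_0).
\]
\end{lemma}

\begin{proof}
The constant term of $f_K=f_{K_-}\circ T_{K_-,K}$ gives
\begin{equation}
    q_a(K)-q_a(K_-)
    =2e^{\phi(K)}\int\sin(\arg\eta-\theta_0)\,dm_{K_-,K}(\eta).
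\label{q:moment}
\end{equation}
Use the coordinate $w=\kappa_0e^{\sqrt{-1}\,\delta\zeta}$, $\Im\zeta<0$.
By Lemma~\ref{lem:small}, for nested hulls between $K_-$ and $K_+$ the
measures $\delta^{-2}m$ have bounded mass and bounded support in this
coordinate. If they converge to $\nu$, then by \eqref{herglotz} the maps
$T$ converge to
\[
    \zeta\mapsto\zeta-2\int\frac{d\nu(u)}{\zeta-u},
\]
which is a univalent self-map of the half plane.

Take any sequence of hulls $K$, one for each $\delta$. Pass to a
subsequence along which $x$ converges and the identity
$T_{K_-,K_+}=T_{K_-,K}\circ T_{K,K_+}$ converges to $F=F_1\circ F_2$. By
\eqref{LK:g} and \eqref{typical}, $F$ is the backward flow of the chordal
equation $d\zeta/du=2/(\zeta-\sin nu)$ from $u=1$ to $u=-1$. Its driving
function is smooth, so the image of $F$ is the complement of a slit. The
image of $F_1$ is simply connected and contains that of $F$. Hence it is
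the complement of an initial arc of this slit. As
$F_1(\zeta)=\zeta+O(\zeta^{-1})$, the map $F_1$ is the backward flow from
some time $x'$ to $-1$, and so
\[
    F_1(\zeta)=\zeta-2(x'+1)\zeta^{-1}-2Q(x')\zeta^{-2}+\cdots .
\]
Its measure thus has mass $x'+1$ and first moment $Q(x')$. The mass is
also $\lim x+1$, so $x'=\lim x$. Now \eqref{q:moment} gives the
assertion along the subsequence, and hence uniformly.
\end{proof}

We finish the proof of Theorem~\ref{thm:sle} by a Legendre transform, as
in Hopf's formula. Put $\hat s=s/\delta^2$,
$\hat\tau=\tau/(\varepsilon\delta)$ and
$x=\delta^{-2}(\phi(K(s,\tau))-\lambda_0)$. Consider the box
$|\hat s|\le1/2$, $0\le\hat\tau\le1/8$. By Lemma~\ref{lem:diamond},
\begin{equation}
    |x-\hat s|\le\hat\tau+o(1).
\label{x:bound}
\end{equation}
By $\der_\tau\phi=\der_sq_a$ and Lemma~\ref{lem:flux} there is a $C^1$
function $\psi$ on the box with
\[
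    \der_{\hat s}\psi=x,\qquad
    \der_{\hat\tau}\psi=2\varepsilon e^{\lambda_0}Q(x)+o(1),\qquad
    \psi(\hat s,0)=\tfrac12\hat s^2+o(1).
\]
For $|y|\le1/4$ let
$\psi^*(y,\hat\tau)=\max_{|\hat s|\le1/2}(y\hat s-\psi)$. This function
is convex in $y$ and Lipschitz in $\hat\tau$. By \eqref{x:bound} the
maximum is attained at an interior point, where $x=y$. Wherever
$\der_{\hat\tau}\psi^*$ exists, it equals $-\der_{\hat\tau}\psi$ at that
point. Hence
\[
    \psi^*(y,1/8)=\tfrac12y^2-\tfrac14\varepsilon e^{\lambda_0}Q(y)+o(1).
\]
The limit as $\delta\to0$ is convex. Its second derivative at $y=0$ is
$1-\frac14\varepsilon e^{\lambda_0}n$, which is negative for large $n$,
since $\varepsilon$ does not depend on $n$. This contradiction proves
Theorem~\ref{thm:sle}.

\section{Concluding remarks}
\label{sec:conclusion}

For disjoint slits, bounded variation of the driving functions is exactly
what the radial reduction requires. We leave the following questions
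open.

\begin{itemize}
\item We do not know whether every weak solution with increasing initial
 values is admissible. Our uniqueness and non-existence statements
 concern admissible solutions only.

\item For chains which are not slit chains, we have proved non-existence
 only for SLE. It would be interesting to decide whether some other
 continuous driving function of unbounded variation gives a solution
 which is not a reduction.

\item Theorem~\ref{thm:sle} rules out a stochastic hierarchy obtained by
 using SLE path by path as an initial value, while L\'evy drivers of
 bounded variation do give one. A hierarchy for expectation values, or
 one which allows disconnected sets, is not excluded.
\end{itemize}

\end{document}
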